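# The minimal canonical volume of 4-folds of general type with $p_g\ge 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth projective 4-fold of general type with $p_g\ge 2$ has canonical volume at least $\frac1{105}$. A hypersurface of degree 36 in $\mathbb P(1,1,5,7,9,12)$ attains the bound. No assumption is made on the canonical map or on the singularities of a minimal model.

## 1. Introduction

We work over $\mathbb C$. Let $V$ be a smooth projective $n$-fold of general type with minimal model $X$. Its canonical volume is the rational number $\operatorname{Vol}(V)=K_X^n$. A basic problem of explicit birational geometry is to find how small this number can be.

In dimension 3 the answers are known. M. Chen [C] obtained the sharp bound $\frac13$ for $p_g\ge2$. Bie, Du and Yu recently obtained the sharp bounds $\frac1{30}$ for $p_g\ge1$ [BDY1] and $\frac1{420}$ in general [BDY2]. In dimension 4 there is no classification of terminal singularities and no counterpart of Reid's plurigenus formula, and the first of these problems has remained open.

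**Question 1.1.** What is the smallest volume of a 4-fold of general type with $p_g\ge2$?

**1.2. Known bounds.** Let $V$ be such a 4-fold.

1. Chen [C, Theorem 1.6] proved $\operatorname{Vol}(V)\ge\frac1{81}$, provided that $V$ is canonically fibred neither by 3-folds of geometric genus 1 nor by an irrational pencil.
2. Yan [Y] proved $\operatorname{Vol}(V)\ge\frac1{520}$ without these restrictions.
3. Applying [BDY1] to a member of a canonical pencil gives $\operatorname{Vol}(V)\ge\frac1{240}$.

Our main result answers the question.

**Theorem 1.3.** *Let $V$ be a smooth projective 4-fold of general type with $p_g(V)\ge2$. Then $\operatorname{Vol}(V)\ge\frac1{105}$, and this bound is sharp.*

In particular, the bound in 1.2(1) fails without its hypotheses. We deduce Theorem 1.3 from a statement about 3-folds.

**Theorem 1.4.** *Let $F$ be a smooth projective 3-fold of general type and $s\neq0$ a holomorphic 3-form on $F$. Let $W$ be a normal projective variety birational to $F$. Let $H$ be a nef, $\mathbb Q$-Cartier, integral Weil divisor on $W$ with $\operatorname{div}_W(s)\le 2H$. Then $H^3\ge\frac1{105}$.*

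One has $8H^3\ge\operatorname{Vol}(F)$, so the difficulty lies in the range $\operatorname{Vol}(F)<\frac8{105}$. If $F$ has no holomorphic 2-form, Reid's formula leaves few cases, and we treat them in Section 3 by using the integrality of $H$. If $F$ has a 2-form, we do not use baskets. In Section 4 we construct a Schwarzian derivative $y$ along the kernel of the form. A small value of $H^3$ forces $y$ to satisfy a differential equation of low weight, and each such equation gives too many sections.

Several tools come from earlier work. The restriction method in 2.3 is that of [C, CC3]. The vector field of a 2-form, transverse divisors and expansions in the time variable are used for 3-folds in [BDY1, §2], where they are attributed to work of Z. Yu. The "polar square" there is closely related to our function $y$, and the primality of the canonical divisor in 3.1 is also noted there. The exponents in 4.5 are the classical Kowalevski exponents. The main new tool is Lemma 4.4. We use neither the theorems of [BDY1, BDY2] nor any computer calculation.

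**Notations**

| Symbol | Meaning |
|---|---|
| $L$ | the function field $\mathbb C(F)$ |
| $F_0$, $Z$ | a minimal model and the canonical model of $F$ |
| $P_k$, $K^3$ | the plurigenera and the volume of $F$ |
| $D$ | the divisor of $s$ on $Z$ |
| $G$ | a prime divisor on some normal model of $F$ |
| $\mu_G$ | the order of $s$ along $G$ |
| $d_G$, $h_G$ | the coefficients of $G$ in the pull-backs of $D$ and $H$ |
| $\lvert f\rvert_G$ | the pole order $-\operatorname{ord}_G f$ |
| $A_k$, $S_m$ | the subspaces $H^0(Z,kD)$ and $H^0(W,mH)$ of $L$ |

Pull-backs of $D$ and $H$ are denoted by the same letters.

## 2. Reduction to dimension three

**2.1. From 4-folds to 3-folds.** Let $V$ be as in Theorem 1.3, and let $X$ be a terminal minimal model of $V$. Take independent sections $x_0,x_1$ of $K_X$. On a resolution where $x_1/x_0$ is a morphism, let $F$ be a component of a general fibre $x_1/x_0=c$. It is a smooth 3-fold of general type.

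Let $W$ be the normalization of its image $\bar F\subset X$, and let $H$ be the pull-back of $\operatorname{div}(x_0)$ to $W$. Since $X$ is smooth in codimension 2, $H$ is integral. It is nef, and
$$\operatorname{Vol}(V)\ge K_X^3\cdot\bar F=H^3 .$$

The residue $s$ of $x_0^2/(x_1-cx_0)$ is a nonzero holomorphic 3-form on $F$. Along a prime divisor of $W$, a local generator of $\omega_{\bar F}$ has order at most 0. Hence $\operatorname{div}_W(s)\le2H$, and Theorem 1.4 implies the inequality in Theorem 1.3.

**2.2. Setting.** From now on $F,s,W,H$ are as in Theorem 1.4. Then $A_k\subset S_{2k}$, so $D\le 2H$ on every common resolution. On $W$, the numbers $h_G$ are integers with $\mu_G\le2h_G$. Therefore
$$|f|_G<\mu_G+1+(m-2)h_G\ \text{ for all }G\quad\Longrightarrow\quad f\in S_m. \tag{2.1}$$

If $L_0\subset L$ has finite index $N$, then some $S_m$ contains a basis of $L$ over $L_0$. Thus
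$$H^3\ge N\cdot\limsup_m\frac{6\dim(S_m\cap L_0)}{m^3}. \tag{2.2}$$

**2.3. A known method.** Let $\Sigma$ be a component of a general member of a free linear system on a smooth model $F'$, with minimal model $\Sigma_0$. Let $C$ be a component of a general member of a free system on $\Sigma$. Suppose that $aH-\Sigma$ and $bH|_\Sigma-C$ are pseudo-effective. Put $\xi=H\cdot C$ and $n=2+a+b$. Then:

1. $(2+a)H|_\Sigma-K_{\Sigma_0}$ is pseudo-effective, so $H^3\ge \frac1{a(2+a)^2}$.
2. $H^3\ge\frac{\xi}{ab}$ and $n\xi\ge2g(C)-2$.
3. $m\xi\ge 2g(C)-2+\lceil(m-n)\xi\rceil$ for every integer $m$ with $(m-n)\xi>1$.

With $D$ in place of $H$, and $1+a$ in place of $2+a$, these are the inequalities of [CC3, Lemma 2.1 and §2.2]. Their proofs lift sections from $\Sigma$ and $C$ by Kawamata's extension theorem [Ka] and by Kawamata–Viehweg vanishing. They use only that $D$ is nef and big and that sections of $jK_{F'}+\lceil lD\rceil$ lie in $A_{j+l}$. They apply to $H$ because sections of $jK_{F'}+\lceil lH\rceil$ lie in $S_{2j+l}$.

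We have $g(C)\ge 2$. Applying (3) with $m=19,17$, with $m=25,23$, and with $m=21$ gives, respectively,
$$\xi\ge\tfrac4{17}\ \text{ if } n\le12,\qquad \xi\ge\tfrac4{23}\ \text{ if } n\le16,\qquad \xi\ge\tfrac27\ \text{ if } n\le16,\ g(C)\ge3. \tag{2.3}$$

**Lemma 2.4.** *One has $H^3>\frac1{105}$ in each of the following cases.*

1. *$3H-\Sigma$ is pseudo-effective for the general fibre $\Sigma$ of a fibration over a curve.*
2. *$\dim S_4\ge2$ and $\dim S_6\ge3$.*
3. *$\dim S_{10}\ge10$.*

*Proof.* In (1), $H^3\ge\frac1{75}$. In (2), if $S_6$ is composed with a pencil then (1) applies. Otherwise we may take $a=4$ and $b=6$, and we get $H^3\ge\frac1{102}$.

In (3), consider the image of the map given by $S_{10}$. If it is a curve, (1) applies. If it is a surface, its degree is at least 8, so we may take $a=10$ and $b=\frac54$. This gives $H^3\ge\frac{16}{1325}$. If it is a 3-fold, the moving part $M$ has $M^3\ge2(10-3)$. This is clear when the map is not birational, and follows from Clifford's theorem on a curve section when it is. So $H^3\ge\frac{14}{1000}$. ∎

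## 3. The case $h^2(\mathcal O_F)=0$

**3.1. Numerical types.** We may assume $K^3<\frac8{105}$. Here $\chi(\mathcal O_F)=1-q(F)-p_g(F)\le0$, so Reid's formula [R] gives $P_3>P_2>-3\chi(\mathcal O_F)$. By Lemma 2.4(2) we may assume $P_2=1$. Then $p_g(F)=1$ and $q(F)=\chi(\mathcal O_F)=0$.

Write $(b,r)$ for a point of type $\frac1r(1,-1,b)$ in the basket of $F_0$, with $b\le r/2$. By [CC1, (3.5), (3.6)],
$$\sum b=5-P_3,\quad K^3=\sum\frac{b^2}r+P_3-3,\quad P_4\ge4P_3-6,\quad P_5\ge3P_4-2P_3-2 .$$
If $P_3\ge3$, then $P_5\ge10$ and Lemma 2.4(3) applies. So let $P_3=2$. The first two equations leave the following baskets.

| Type | Basket | $K^3$ |
|---|---|---|
| I | $2\times(1,2),\ (1,r)$ with $r\ge14$ | $1/r$ |
| II | $(1,2),\ (2,7)$ | $1/14$ |
| III | $(1,2),\ (1,3),\ (1,5)$ | $1/30$ |
| IV | $(2,5),\ (1,4)$ | $1/20$ |

Let $r_0$ be the Cartier index of $F_0$. Since $F_0$ has isolated singularities, $r_0K_{F_0}^2\cdot G$ is an integer for every prime divisor $G$ on it. In types II, III and IV, and in type I with $r=14$, we have $r_0K^3=1$. So in these cases *$D$ is a prime divisor on $Z$*.

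**3.2. Type I.** Here $P_4=4$. Take a nonconstant $y\in A_3$ and a general $z\in A_4$. By Lemma 2.4(1) we may assume that they are algebraically independent. We derive a contradiction.

Let $C$ be the normalization of a component of a general fibre of $(y,z)$. Write $D|_C=\sum o_p\,p$. Its degree $\kappa$ is at most $12/r\le\frac67$. So each $p$ lies over the point $P\in F_0$ of index $r$, or else over a point of index 2 with $o_p=\frac12$.

The point $P$ is a cyclic quotient, with coordinates $\zeta_1,\zeta_2,\eta$ of weights $1,1,-1$. A local section of $kK$ is a series in monomials $\eta^a\zeta_1^i\zeta_2^j$ with $a\equiv k+i+j \pmod r$. At a point $p$ over $P$ we have $\operatorname{ord}\eta\ge o_p$ and $\operatorname{ord}\zeta_i\ge1-o_p$. For $k<r$, such a monomial has order at least $ko_p$ if $a\ge k$, and at least $(r-k)(1-o_p)$ otherwise. Hence
$$\text{a pole of } f\in A_k \text{ at } p \text{ has order at most } k-r(1-o_p). \tag{3.1}$$

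*Case 1. $A_4$ is constant on $C$.* A basis $1,y,z,z'$ of $A_4$ maps $F$ onto a surface in $\mathbb P(1,3,4,4)$. Its equation has weight at least 7, because $y^2\notin A_4$. So $\frac1r\ge\frac7{48}\kappa$, and $\kappa<\frac12$. By (3.1), $A_8$ is constant on $C$.

However, let $\Sigma$ be a component of a general fibre of $y$. By [Ka], the sections of $2K_\Sigma$ extend to sections of $8K_F$. They define a generically finite map, since $p_g(\Sigma)>0$ [Ci]. This is a contradiction.

*Case 2. Some $f\in A_4$ is nonconstant on $C$.* Its degree on $C$ is at least 2. By (3.1), a pole over $P$ requires $o_p\ge\frac{11}{14}$.

If some $p$ lies over a point of index 2, then $p$ is the only pole of $f$, and it is a double pole. So that point is not a base point of $|4K|$, and the general element $z$ has a pole at $p$. This is impossible, as $z$ is constant on $C$.

Thus $f$ has exactly one pole, and it lies over $P$. Now (3.1) forces $r=14$ and $o_p=\kappa=\frac67$. The local expression of $s$ must then contain the monomial $\eta$. Moreover $\kappa=12K^3$, so $zs^4$ vanishes on no curve of $D\cap\{ys^3=0\}$ in $Z$.

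Hence the strict transform of $D$ in $F_0$ contains a curve $\Gamma$ with $0<K\cdot\Gamma\le\frac3{14}$ on which $zs^4\not\equiv0$. It passes through $P$. On a branch of $\Gamma$ at $P$, put $\epsilon=\min\operatorname{ord}\zeta_i$. The equation $s=0$ gives $\operatorname{ord}\eta\ge13\epsilon$, so $\operatorname{ord}(zs^4)\ge10\epsilon$. There is therefore one such branch, with $\epsilon=\frac1{14}$, and $\operatorname{ord}(zs^4)\equiv\frac{10}{14}\pmod 1$ on it. All other zeros of $zs^4$ have integral order. So $4K\cdot\Gamma=\frac{10}{14}$, which contradicts $14K\cdot\Gamma\in\mathbb Z$.

**3.3. Type II.** We have $H^3\ge\frac14H\cdot D^2\ge\frac{h_D}{56}$. Put $\epsilon=2h_D-1\ge0$. It suffices to show $\epsilon\ge\frac1{15}$. We may assume $\epsilon<1$. Then $h_D$ is not an integer, so $D$ is contracted on $W$.

Let $Y\to W$ be a relative minimal model of a common resolution. The divisor $D$ lies on $Z$, so it survives on $Y$ as a divisor $D_Y$. By the negativity lemma, $2H-\operatorname{div}_Y(s)$ is effective. Its coefficient along $D_Y$ is $\epsilon$.

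Let $T$ be the minimal resolution of the normalization of $D_Y$. Then $(K_Y+D_Y)|_T-K_T$ is effective. Let $\Phi$ be a general member of a covering family of curves on $T$ with $H\cdot\Phi=0$, and put $\kappa=K_Z\cdot\Phi$. Then $0<\kappa\le K_Y\cdot\Phi$, so
$$0\ge(K_Y+\epsilon D_Y)\cdot\Phi\ge(1-\epsilon)\kappa+\epsilon K_T\cdot\Phi. \tag{3.2}$$

We have $\kappa\in\frac1{14}\mathbb Z$. If $\kappa=\frac1{14}$, a section of $3K$ that is nonzero on $D$ would have total order $\frac3{14}$ on $\Phi$. This is not a sum of halves and sevenths. So $\kappa\ge\frac17$.

If $T$ maps onto a curve in $W$, let $\Phi$ be a component of a general fibre. If $T$ maps to a point, (3.2) shows that $T$ is ruled or is $\mathbb P^2$. Then let $\Phi$ be a ruling or a line. For a line, the Hodge index theorem gives $\kappa\ge1/\sqrt{14}>\frac3{14}$. In every case $-K_T\cdot\Phi\le14\kappa$, and (3.2) gives $\epsilon\ge\frac1{15}$.

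**3.4. Set up for types III and IV.** All the groups $H^i(Z,kK_Z)$ with $i=1,2$ vanish, so the canonical ring $R$ is Gorenstein. Put $x=s$. Since $D$ is prime, $R/(x)$ is a domain. By Reid's formula, $R$ has the Hilbert series of $X_{28}\subset\mathbb P(1,3,4,5,14)$ in type III, and that of $X_{21}\subset\mathbb P(1,3,4,5,7)$ in type IV.

Choose $y,z,u\in R\setminus(x)$ of degrees $3,4,5$. We use the same letters for the corresponding functions in $A_3,A_4,A_5$. Local statements refer to index-one covers, and $\mathcal O(k)=\mathcal O(kK_Z)$. We need three facts.

**(a)** *The index of a point of $Z$ equals the index of some point of $F_0$ above it.* Indeed, take an equivariant resolution of the index-one cover which dominates $F_0$ and has a simple normal crossing fibre over the point. The singularity is rational, so this fibre has $H^i(\mathcal O)=0$ for $i>0$. By the holomorphic Lefschetz theorem, a generator of the covering group has a fixed point on it.

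**(b)** If $(f=0)\subset\mathbb C^4/\boldsymbol\mu_r$ is canonical, then $\alpha(x_1x_2x_3x_4)\ge\alpha(f)+1$ for every primitive positive weight $\alpha$ in the lattice of the quotient [R, Theorem 4.6].

**(c)** For $0<\lambda<1$, let $\mathcal J$ be the multiplier ideal of $\lambda D$ and $\mathcal V$ its zero scheme. An element $f\in A_k$ lies in $\mathcal J$ if and only if $|f|_G<\mu_G+1+(k-1-\lambda)d_G$ for all $G$. By (2.1),
$$f\in A_k\cap\mathcal J,\quad H\ge\beta D,\quad (m-2)\beta\ge k-1-\lambda\quad\Longrightarrow\quad f\in S_m. \tag{3.3}$$
Nadel vanishing makes $R_2=\mathbb Cx^2\to H^0(\mathcal O_{\mathcal V}(2))$ surjective, and $x\in\mathcal J$. So $H^0(\mathcal O_{\mathcal V}(2))=0$. In particular, *$\mathcal V$ has no isolated or embedded point at a Gorenstein point of $Z$*.

**3.5. Type III.** We first determine $R$; compare [BDY1, Theorem 1.2]. If $y,z$ were dependent, they would be polynomials in one function, since $q(F)=0$. That function would lie in $A_1=\mathbb C$, which is absurd.

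If $u$ depended on $y,z$, the relation would have weight at least 8, because the monomials of smaller weight have distinct pole orders along $D$. A component $C$ of a general fibre of $(y,z)$ would then satisfy $\frac1{30}\ge\frac8{60}D\cdot C$. But 2.3 for $D$, with $a=3$, $b=4$ and $m=13$, gives $D\cdot C\ge\frac4{13}>\frac14$.

So $Z\dashrightarrow\mathbb P(1,3,4,5)$ is dominant, of degree at least $2=60K^3$. By Bézout's theorem, $x,y,z,u$ have no common zero. Then $R$ is free over $\mathbb C[x,y,z,u]$, and $Z$ is a hypersurface $w^2=f_{28}(x,y,z,u)$.

There is no point of index 4, so $z^7$ occurs in $f_{28}$. Apply (b) at the coordinate points $P_u$ and $P_y$, with weights $\frac15(2,1,3,3)$ and $\frac13(1,1,2,2)$. It shows that $u^5y$ occurs, and that $xy^9$ or $zy^8$ occurs. So the cover is smooth at $P_y$.

Put $g=f_{28}(0,y,z,u)$. After scaling, $g|_{y=0}=z^2(z^5+cu^4)$. Since $u^5y$ occurs, the cover of $D$ is smooth along $y=0$. Hence it has only finitely many singular points.

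We now bound the log canonical threshold of $g(1,z,u)$.

- If $c\ne0$, its top form for the weights $(4,5)$ is $z^2(z^5+cu^4)$, with threshold $\frac9{28}$.
- If $c=0$, its top form for the weights $(5,7)$ is $z^7+c'u^5$ with $c'\ne0$, with threshold $\frac{12}{35}$.

By semicontinuity, $g(1,z,u)$ has threshold at least $\frac9{28}$ everywhere. So $D$ has threshold at least $\frac12+\frac9{28}>0.81$ wherever the cover of $Z$ is smooth. The remaining points of $D$ are finitely many Gorenstein points. By (c), $\mathcal J$ is trivial for $\lambda=0.81$.

If $(y,z,u)\in S_a\times S_b\times S_c$, then $H\ge\min(\frac3a,\frac4b,\frac5c)D$, since $x,y,z,u$ have no common zero. We apply (3.3) three times:

| $\beta$ | $1/2$ | $5/9$ | $3/5$ |
|---|---|---|---|
| $(a,b,c)$ | $(5,7,9)$ | $(5,6,8)$ | $(4,6,8)$ |

By (2.2), $H^3\ge\frac2{4\cdot6\cdot8}=\frac1{96}$.

**Claim 3.6.** *In type IV, the sections $x,y,z,u$ have no common zero.*

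*Proof.* By (a), $Z$ has exactly two non-Gorenstein points, $p_4$ and $p_5$, of indices 4 and 5. Let $\Xi$ be the orbifold curve $x=y=0$, and put $\Gamma=\Xi_{\rm red}$. The curve $\Xi$ is Gorenstein of degree $\frac3{20}$, with $\omega_\Xi=\mathcal O(5)$.

By the Hilbert series, $H^0(\mathcal O_\Xi(k))$ is zero for $k=1,2,3,6$, and is spanned by $1,z,u$ for $k=0,4,5$ respectively. By duality,
$$H^1(\mathcal O_\Gamma(k))=0\quad\text{for } k=-1,2,3. \tag{3.4}$$

Each component has degree $\frac1{20}$, $\frac2{20}$ or $\frac3{20}$, so it contains both $p_4$ and $p_5$. A nonzero section of $\mathcal O(4)$ on a component has total order less than 1, so it vanishes only at $p_5$. Likewise a nonzero section of $\mathcal O(5)$ vanishes only at $p_4$. Thus it suffices to show $z|_\Gamma\neq0$ and $u|_\Gamma\ne0$.

This is clear if $\Xi$ is reduced. Otherwise its cycle is $3\Gamma$ or $2\Gamma_1+\Gamma_2$, and every component has degree $\frac1{20}$. On the normalization $\Gamma^\nu$, the sheaf $\mathcal O(k)$ has no sections for $k=-1,1,2,3$, because $\frac k{20}$ is not a sum of quarters and fifths.

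*Step 1. Sections of $\mathcal O_\Gamma(4)$ and $\mathcal O_\Gamma(5)$ lift to $\Xi$.* Let $I$ be the ideal of $\Gamma$ in $\Xi$, and let $\Xi'$ be the residual curve, defined by $\operatorname{Ann}I$. By duality we must show that $H^0(\mathcal O_\Xi(k))\to H^0(\mathcal O_{\Xi'}(k))$ is onto for $k=0,1$.

This can fail only if $\Xi=3\Gamma$ and $\mathcal O_{\Xi'}(k)$ has a nonzero nilpotent section. The squares of its local lifts then glue to a nilpotent section of $\mathcal O_\Xi(2k)$. This section is nonzero, because a Gorenstein local ring of length 3 has principal maximal ideal. But $\mathcal O_\Xi$ and $\mathcal O_\Xi(2)$ have no such section.

*Step 2. Such sections exist.* Put $\mathcal Q=\mathcal O_{\Gamma^\nu}/\mathcal O_\Gamma$. By (3.4), $H^0(\mathcal Q(k))=0$ for $k=-1,2,3$. So $\mathcal Q$ is supported at $p_4$ and $p_5$, and every local section of $\mathcal O_{\Gamma^\nu}(k)$ for these $k$ descends to $\Gamma$. For $k=2$, this shows that every branch at $p_4$ or $p_5$ has the full stabilizer.

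On a component of $\Gamma^\nu$, represent $\mathcal O(1)$ by a $\mathbb Q$-divisor $B$. The divisors $\lfloor-B\rfloor$ and $\lfloor2B\rfloor$ have no cohomology. The first fact shows that the component is rational and that $\lceil B\rceil-B$ has degree $\frac{19}{20}$. Its coefficients are therefore $(\frac34,\frac15)$ or $(\frac14,\frac14,\frac14,\frac15)$. The second fact excludes the latter.

So each component has one branch at $p_4$, with a uniformizer in $\mathcal O(1)$, and one branch at $p_5$, with a uniformizer in $\mathcal O(-1)$. Consequently $\mathcal O_\Gamma$ contains the radical of $\mathcal O_{\Gamma^\nu}$ at $p_5$, and its square at $p_4$. If $\Gamma$ has $n$ components, then $h^0(\mathcal Q(4))=n-1$ and $h^0(\mathcal O_{\Gamma^\nu}(4))=n$. Hence $z|_\Gamma\ne0$.

Now $z$ is a nonzero divisor on $\Xi$, so $H^0((\operatorname{Ann}I)(4))=0$. By duality, (3.4) also holds for $k=1$. So $\mathcal O_\Gamma$ contains the radical at $p_4$ as well, and the same count gives $u|_\Gamma\ne0$. ∎

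**3.7. Type IV.** By the claim, $R$ is free of rank 3 over $\mathbb C[x,y,z,u]$. So $Z$ is a hypersurface
$$w^3+pw+q+x\varphi=0\quad\text{in }\mathbb P(1,3,4,5,7),$$
where
$$p\in\langle zu^2,\ y^3u,\ y^2z^2\rangle,\qquad q\in\langle y^7,\ y^4zu,\ y^3z^3,\ y^2u^3,\ yz^2u^2,\ z^4u\rangle .$$
There is no point of index 3, so we may take the coefficient of $y^7$ to be 1. Apply (b) with weights $\frac14(1,3,1,3)$ and $\frac15(1,3,4,2)$. It shows that $xz^5$ or $z^4u$ occurs, and that $xu^4$ occurs. So the covers at $P_z$ and $P_u$ are smooth.

A curve of singular points of $Z$ in $D$ would avoid $P_z$ and $P_u$, and so have integral degree. It would also lie in $D\cap\{3w^2+p=0\}$, which has degree $\frac{14}{20}$. So there is no such curve.

Take $\lambda=\frac12$ in (c). At a point of $\mathcal V$ where the cover is smooth, we have $w=0$, $\operatorname{mult}p\ge4$ and $\operatorname{mult}q\ge6$. Otherwise a plane section of $D$ would have at worst a simple singularity or a double point, and $D$ would have threshold greater than $\frac12$. Inspecting the monomials gives the following.

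- If $\mathcal V$ contains a curve, then $p=0$ and $q=y^7$, and the curve is $x=y=w=0$.
- If $P_u\in\mathcal V$, then $p$ and $q$ do not involve $u$.
- If $P_z\in\mathcal V$, then $p$ and $q$ do not involve $z$.

The multiplier ideal of $(w^3+y^7)^{1/2}$ is $(y,w)$. So $y\in\mathcal J$ at the generic point of the curve in the first case.

In the other two cases, $y$, $w$ and one of $z,u$ are local coordinates. The equation of $D$ is weighted homogeneous in them, and restricts to $w^3+y^7$ on a coordinate plane. By the restriction theorem, $\mathcal J$ contains an element restricting to $y$. Since $\mathcal J$ is homogeneous and $y$ is the only monomial of weight 3, we have $y\in\mathcal J$ there too. By (c), $y\in\mathcal J$ everywhere, and (3.3) gives $y\in S_5$.

Next, the pair $(Z,\{y=0\})$ is plt along $\mathcal V$. At $P_z$ and $P_u$ this holds because $y$ is a coordinate. In the first case above, $\varphi(0,0,z,u,0)=c_1z^5+c_2u^4$ with $c_1c_2\ne0$. So the surface $y=0$ has at worst $A_2$ points along the curve, and inversion of adjunction applies.

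Let $o_G$ be the order of the section $y$ along $G$. We have shown that the log discrepancy of every $G$ satisfies
$$\mu_G+1-d_G>\min(\tfrac12d_G,\ o_G).$$
On the other hand, $2h_G\ge d_G$ and $5h_G\ge3d_G-o_G$. Hence
$$4d_G-7h_G\le3d_G-5h_G\le\min(\tfrac12d_G,\ o_G).$$
By (2.1), $z\in S_7$ and $u\in S_9$. Now (2.2) gives
$$H^3\ge\frac3{5\cdot7\cdot9}=\frac1{105}.$$

## 4. The case $h^2(\mathcal O_F)>0$ and the proof of Theorem 1.3

We fix a holomorphic 2-form $\omega\ne0$ and assume $H^3<\frac1{105}$. We will reach a contradiction. The letters $x,y,z,u,p$ take new meanings in this section.

**4.1. The derivation.** Define a derivation $\partial$ of $L$ by $\omega\wedge df=(\partial f)\,s$. Since $\omega$ is closed, the Lie derivative of $s$ along $\partial$ is zero.

Call $G$ *transverse* if $\omega|_G\ne0$. Put $e_G=\mu_G+1$ if $G$ is transverse, and $e_G=\mu_G$ otherwise. If $\zeta$ is a local equation of $G$, then $\zeta^{\mu_G}\partial$ is regular, and it is tangent to $G$ exactly when $G$ is not transverse. Thus
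$$|\partial f|_G\le|f|_G+e_G .$$

A transverse divisor $E$ is not uniruled, so it lies on $F_0$. Straightening $\zeta^{\mu_E}\partial$ gives an embedding
$$L\subset k((\sigma)),\qquad \operatorname{ord}_E=\operatorname{ord}_\sigma,\qquad\partial=\frac d{dt},\qquad t=\sigma^{e_E},$$
where $k$ is an algebraic closure of $\mathbb C(E)$. Some transverse $E$ has $\mu_E>0$, because $\omega\wedge\bar\omega$ has positive integral over the big divisor $\operatorname{div}(s)$.

Put $\Theta(g)=\partial^2\sqrt g/\sqrt g$. A direct computation gives
$$\Theta(\varepsilon g)-\Theta(g)=g^{-2}\left(\tfrac12g\,\partial l+\tfrac14l^2\right),\qquad l=g\,\partial\varepsilon/\varepsilon. \tag{4.1}$$
The bracket is regular if $g\partial$ is regular and $\varepsilon$ is a unit.

**Lemma 4.2.** *There is $y\in L$ with the following properties.*

1. *$|y|_G\le2e_G$ for all $G$, and $y$ is regular along $G$ if $\mu_G=0$.*
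2. *Let $E$ be transverse and $\mu=\mu_E$. Then $y=\Theta(g)+O(\sigma^{-2\mu})$ for every $g$ of order $\mu$ along $E$. In particular,*
$$y=t^{-2}\big(c+O(\sigma^2)\big),\qquad c=-\frac{\mu(\mu+2)}{4(\mu+1)^2}.$$

*Proof.* Let $g_i$ be local equations of $\operatorname{div}(s)$ on the smooth locus $U$ of $F_0$. By (4.1), the differences $\Theta(g_i)-\Theta(g_j)$ form a cocycle with values in $\mathcal O(2K)$. The singularities are isolated and $\mathcal O(2K)$ is Cohen–Macaulay, so $H^1(U,2K)=H^1(F_0,2K)=0$.

Hence there is $y\in L$ such that every $g_i^2(y-\Theta(g_i))$ is regular. By normality, the same holds on the index-one covers at the singular points. Now (1) follows from $|\Theta(g)|_G\le2e_G$ and $d_G\le\mu_G$, and (2) follows from (4.1). ∎

**4.3. Special divisors.** Put $y_k=\partial^{k-2}y$ for $k\ge2$, and give $y_k$ weight $k$. We write $y,u,z,p$ for $y_2,y_3,y_4,y_5$.

Call a prime divisor $E$ on $W$ *special* if it is transverse and $\mu_E=2h_E>0$. For divisors on $W$, Lemma 4.2 gives
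$$|y_k|_G\le2k\,h_G\ \ (G\text{ not special}),\qquad|y_k|_E=k(2h_E+1)\le3k\,h_E\ \ (E\text{ special}). \tag{4.2}$$

The functions $1,y,u$ are linearly independent, by Lemma 4.2(2). If there were no special divisor, we would have $y\in S_4$ and $u\in S_6$, against Lemma 2.4(2). So *a special divisor $E$ exists*, and $e_E=2h_E+1\ge3$.

For $M\ge3$, take a smooth model over $W$ on which $\phi=(1:y_2:\dots:y_M)$ is a morphism to $\mathbb P(1,2,\dots,M)$. Let $Q_M$ be the pull-back of the hyperplane at infinity. It is nef, and its coefficient along $G$ is $\max(0,\max_k|y_k|_G/k)$. By (4.2), $Q_M\le3H$. Put
$$v=\sup_M Q_M^3 .$$

**Lemma 4.4.** *One has $H^3\ge\frac2{15}H\cdot Q_M^2$ and $H^3\ge\frac2{35}v$. If $v<\frac16$, then $H^3\ge\frac1{15}v$.*

*Proof.* Write $Q=Q_M$. Let $G$ be a prime divisor whose coefficient satisfies $Q_G>2h_G$. Let $O$ be the local ring of the index-one cover of $(W,H)$ at the centre of $G$, and let $x\in O$ be an equation of $H$. The cover is étale in codimension 1, because $H$ is integral.

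The derivation $\vartheta=x^2\partial$ preserves $O$, and $x^4(y-\Theta(x^2))\in O$. Both statements can be checked in codimension 1. The first follows from $\operatorname{div}_W(s)\le2H$. The second follows from Lemma 4.2(2) on special divisors, and from Lemma 4.2(1) on the others.

Put $\tau_k=\vartheta^k(x)/x^{2k+1}\in L$. Then
$$|\tau_k|_G\le(2k+1)h_G,\qquad\partial\tau_k=\tau_{k+1}-(2k+1)\tau_1\tau_k,\qquad\Theta(x^2)=\tau_2-2\tau_1^2 .$$
Let $Y_k(\tau_1,\dots,\tau_k)$ be the polynomial obtained by differentiating $\tau_2-2\tau_1^2$ a total of $k-2$ times by this rule. By induction, $y_k-Y_k$ is an $O$-linear combination of terms $x^{-2j}\cdot(\text{monomial of weight }k-j\text{ in the }\tau_i)$ with $j\ge1$.

Put $q=\sup_k|\tau_k|_G/k$. Since $Q_G>2h_G$, we must have $q>2h_G$. So the supremum is attained, and there is a largest $m$ with $|\tau_m|_G=mq$. Then
$$Q_G\le q\le\left(2+\tfrac1m\right)h_G .$$
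Denote by a bar the initial form along $G$ in degree $kq$ of an element of weight $k$. Then $\bar y_k=Y_k(\bar\tau)$, and $\bar\tau_k=0$ for $k>m$.

Each $Y_k$ is $\tau_k$ plus a polynomial in the earlier variables. Each vanishes on the invariant curve $\tau_k=k!\,\tau_1^k$. Hence $Y_2,\dots,Y_{m+1},\tau_{m+1}$ have only the trivial common zero.

So if $m<M$, the ring $\mathbb C[\bar\tau_1,\dots,\bar\tau_m]$ is finite over $\mathbb C[\bar y_2,\dots,\bar y_M]$. In that case $Q_G=q$ and $\dim\phi(G)\le m-1$. Since $M\ge3$, we get for every $G$
$$Q_G\le\left(2+\frac1{1+\dim\phi(G)}\right)h_G .$$
It follows that
$$(3H-Q)\cdot H^2\ge0,\qquad(\tfrac52H-Q)\cdot H\cdot Q\ge0,\qquad(\tfrac73H-Q)\cdot Q^2\ge0 .$$
This proves the first two inequalities.

Now suppose that $\dim\phi(G)=2$ and $m<M$. Three of the $\bar y_k$ are algebraically independent, so the corresponding $d\log y_k$ generate $\Omega^1(\log G)$ at the generic point of $G$. Thus $|\partial f|_G\le|f|_G+q$ for all $f$, and $\partial$ induces a derivation on initial forms.

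If $\bar\tau_1,\bar\tau_2,\bar\tau_3$ were dependent, this derivation would make every $\bar\tau_k$ algebraic over $\mathbb C(\bar\tau_1,\bar\tau_2)$. So they are independent, and $Q^2\cdot G\ge\frac16$. Also $Q_G=|\tau_1|_G\ge1$. Hence $Q^3\ge\frac16$.

So if $v<\frac16$, every $G$ with $Q^2\cdot G>0$ has $Q_G\le(2+\frac1M)h_G$. Letting $M\to\infty$ gives the last inequality. ∎

Our assumption $H^3<\frac1{105}$ gives first $v<\frac16$, and then
$$v<\tfrac17. \tag{4.3}$$

**4.5. Exponents along a special divisor.** Let $n=2$ or $3$. Suppose that $y_2,\dots,y_{n+1}$ are algebraically independent and that $y_{n+2}=\Psi(y_2,\dots,y_{n+1})$ with $\Psi$ rational. Let $E$ be special, and put $e=e_E$.

The linearized equation has $n$ independent solutions in $k((\sigma))$. They are obtained by applying $\partial$ and the derivations of $k$ to $y$. By Fuchs's criterion,
$$\partial\Psi/\partial y_k=O(t^{-(n+2-k)}). \tag{4.4}$$

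Put $\theta=-2y/u=t+\cdots$. Use the birational coordinates $\theta$ and $\theta^2y$, together with $\theta^4z$ if $n=3$. The centre of $E$ is the point $o=(0,c)$ or $o=(0,c,6c)$, where $c\ne0$ determines $e$.

*Assume that $\theta^{n+2}\Psi$ is regular at $o$.* Then $\theta\partial$ is a regular vector field vanishing at $o$. It multiplies the leading term of a function by its order in $t$. Hence there are formal coordinates at $o$ whose orders in $t$ are the eigenvalues of its linear part. Every order that occurs in $\mathbb C(y_2,\dots,y_{n+1})$ is an integral combination of these eigenvalues.

Write the eigenvalues as $1,i$ or $1,i,j$. By Lemma 4.2(2), $i,j\ge2/e$. The form $dy_2\wedge\dots\wedge dy_{n+1}$ has a pole of order 6 or 10 along $\theta=0$. Taking its Lie derivative along $\theta\partial$ gives
$$i=6+\rho\ \ (n=2),\qquad i+j=10+\rho\ \ (n=3),\qquad\text{where }\ \rho=\Big(\theta\,\frac{\partial\Psi}{\partial y_{n+1}}\Big)(o). \tag{4.5}$$

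Let $V_l$ be the space of polynomials of weight at most $l$ in $y_2,\dots,y_M$, and write $\dim V_l\sim\gamma\,l^n/n!$. For $f\in V_l$, the function $\theta^lf$ is regular at $o$. If it has order at least $l/e$ in $t$ along every special divisor, then $f\in S_{2l}$ by (4.2). Counting monomials in the formal coordinates gives
$$\liminf_l\frac{n!\dim(V_l\cap S_{2l})}{l^n}\ge\gamma':=\gamma-\sum_o\frac1{e^n\cdot(\text{product of the eigenvalues at }o)}. \tag{4.6}$$

**4.6. The case where $y,u,z$ are algebraically dependent.** Since $y\in S_6$, Lemma 2.4(1) shows that $\mathbb C(y)$ is algebraically closed in $L$. The pole orders along $E$ give $u\notin\mathbb C(y)$. So $y,u$ are independent, and all the $y_k$ are algebraic over $\mathbb C(y,u)$.

Let the general fibre of $(y,u)$ have $n_0$ components, and let $C$ be one of them. Then $Q_M^2\equiv\gamma_MC$ with $\gamma_M\ge n_0/6$. Lemma 4.4 gives $H^3\ge\frac2{15}\gamma_M\xi$.

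On a general fibre $\Sigma$ of $y$, the function $u$ is the ratio of the holomorphic 2-forms $\omega$ and $s/dy$. So by 2.3(1) we may take $a=6$ and $b=8/n_0$. If $n_0\ge2$, then (2.3) gives $H^3\ge\frac8{765}>\frac1{105}$. Hence $n_0=1$ and $\xi\ge\frac4{23}$, and so $\gamma_\infty:=\sup\gamma_M<\frac12$.

As a rational function of $u$, the function $y_k$ has degree at most $2\gamma_\infty k$. If $z$ had a pole at a finite value of $u$, or had degree at least 3 in $u$, these degrees would grow by at least 2 at each step. So
$$z=\alpha(y)u^2+\beta(y)u+\beta_0(y).$$
It follows that $y_k=\alpha_k(y)u^{k-2}+\cdots$ for $k\ge3$, and that $\alpha_k=0$ for large $k$. Let $\ell\ge1$ be the largest integer with $\alpha_{\ell+2}\ne0$. Then $\gamma_M\ge\frac\ell{2\ell+4}$ for large $M$.

A nonconstant solution of $Y''=\alpha(Y)Y'^2$ satisfies $Y^{(j)}=\alpha_{j+2}(Y)Y'^j$. It is therefore a polynomial of degree $\ell$. Hence $y\alpha(y)\to1-\frac1\ell$ as $y\to\infty$.

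By (4.4), $\beta$ is bounded at $y=\infty$, and then $\beta_0=O(y^2)$. So the assumption of 4.5 holds. The leading terms of the equation determine $c$, so there is only one point $o$. By (4.5), $i=2+\frac4\ell$. Therefore
$$\gamma'\ge\frac\ell{2\ell+4}-\frac1{9i}=\frac{4\ell}{9(\ell+2)} .$$
Fujita approximation for the graded series $V_l\cap S_{2l}$ [KK] gives $H^3\ge\frac14\gamma'\xi$. If $\ell\ge2$, this is at least $\frac2{207}>\frac1{105}$.

If $\ell=1$, then $i=6$, so every element of $\mathbb C(y,u)$ has integral order in $t$. Consider the family of curves $C$ over the valuation ring of $\operatorname{ord}_E$ in $\mathbb C(y,u)$. Then $E$ gives a component of the special fibre whose multiplicity is divisible by $e\ge3$. This component has positive genus, because $E$ is not uniruled.

In a fibre of genus 2, a component of positive genus has multiplicity at most 2. So $g(C)\ge3$ and $\xi\ge\frac27$. Then $H^3\ge\frac14\cdot\frac4{27}\cdot\frac27=\frac2{189}>\frac1{105}$, a contradiction.

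From now on $y,u,z$ are independent. Put $L_0=\mathbb C(y,u,z)$ and $N=[L:L_0]\ge2$. Let $C$ be a general fibre of $(y,u)$. By (4.3),
$$Q_M\cdot C\le6Q_M^3<\tfrac67. \tag{4.7}$$
So $N=\deg z|_C\le3$. The curve $C$ is irreducible, since its components have genus at least 2.

**4.7. The case $p\notin L_0$.** If $N=2$, the involution of $L/L_0$ changes the signs of $s$ and $\omega$. It then commutes with $\partial$ and fixes $p$. So $N=3$.

On $C$, the function $z$ is the ratio of two holomorphic 1-forms, induced by $\omega\wedge du$ and $s$. Its degree is 3, so $g(C)\ge3$. By (4.7), $(1:z:p)$ maps $C$ birationally onto a plane curve of degree at most 4. Thus $C$ is a smooth plane quartic, and $\lfloor5Q_6|_C\rfloor$ is a canonical divisor. Since $\deg\lfloor6Q_6|_C\rfloor\le5$, we get
$$y_6=ap+bz+b_0,\qquad a,b,b_0\in\mathbb C(y,u).$$

Let $\Phi(y,u,z,p)=0$ be the irreducible relation, of weight $d$. Then $d/120=Q_5^3<\frac17$, so $d\le17$. Hence
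$$\Phi=\ell\,p^3+(\beta_1z+\beta_0)p^2+\cdots,\qquad\ell,\beta_1,\beta_0\in\mathbb C[y,u],$$
and the quartic part of $\Phi$ in $(z,p)$ has constant coefficients.

*Step 1. The function $a$ is a polynomial of weight at most 3.* By adjunction, $s=P\,dy\wedge du\wedge dz/\Phi_p$ for a polynomial $P$ of weight at most $d-15\le2$.

Suppose that $P$ involves $y$. Then $d=17$, so the top form of $\Phi$ has a factor other than $y$. A divisor $G$ over the corresponding component at infinity has $\mu_G=0$ and $|y|_G>0$. This contradicts Lemma 4.2. So we may take $P=1$.

The affine hypersurface $\Phi=0$ is then normal, and $\mu_G=0$ for its prime divisors. So $y_6$ is regular on it. Modulo any irreducible factor of the common denominator of $a,b,b_0$, the quartic $\Phi$ would divide a nonzero polynomial of degree at most 1 in $(z,p)$. Hence $a,b,b_0$ are polynomials.

The vector field $\mathfrak d=u\partial_y+z\partial_u+p\partial_z+(ap+bz+b_0)\partial_p$ has divergence $a$ and preserves $s$. So $\mathfrak d\Phi=a\Phi$. The coefficient of $p^3$ gives $2a\ell=-\beta_1-u\ell_y$, which proves the assertion.

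*Step 2. Along every special $E$, the Jacobian $J=\Phi_p$ is $O(t^{-7/2})$.* Extend the order in $t$ to a valuation $w$ of the Galois closure of $L/L_0$. The restriction of $\operatorname{ord}_E$ to $L_0$ is centred at a smooth point, so its residue field is ruled. Since $E$ is not uniruled, the residue degree is at least 2. So there is a second $L_0$-embedding $f\mapsto f'$ of $L$ with $w(f')=w(f)$.

Let $\partial'$ be the conjugate derivation, and put $\delta=p-p'$. Then
$$\partial-\partial'=\delta\,\partial_z,\qquad\partial p-\partial'p'=a\delta,\qquad\partial'J'/J'=\partial_zp' .$$
Here $\partial_z$ is extended from $L_0$, and the last identity expresses the invariance of $s$. Combining the three identities gives
$$\frac{\partial\delta}\delta+\frac{\partial'J'}{J'}=a .$$

Multiplied by $\theta$, the left side has value $w(\delta)+w(J)$ at $w$. So $a=O(t^{-1})$. By Step 1, $a$ is constant, and therefore $w(\delta)=-w(J)$.

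Finally, factoring the cubic gives $J=\delta\cdot\big(\ell(2p+p')+\beta_1z+\beta_0\big)$. The second factor has $w\ge10-d\ge-7$. Hence $2w(J)\ge-7$.

*Step 3. The count.* Step 2 gives $|J|_E\le\frac{21}2h_E$ on special divisors. On the other divisors of $W$, the formula $J=dy\wedge du\wedge dz/s$ gives $|J|_G\le21h_G$.

The function $J$ vanishes at the finite ramification points of $z|_C$. By Hurwitz's formula these number at least 8, counted with multiplicity. So $[L:\mathbb C(y,u,J)]\ge8$.

The monomial $y^iu^jJ^k$ lies in $S_m$ whenever
$$4i+6j+21k\le m\quad\text{and}\quad6i+9j+\tfrac{21}2k\le m .$$
The second inequality retains $\frac{23}{36}$ of the volume of the simplex defined by the first. By (2.2),
$$H^3\ge\frac{23}{36}\cdot\frac8{4\cdot6\cdot21}=\frac{23}{2268}>\frac1{105},$$
a contradiction.

**4.8. The case $p\in L_0$.** Write $p=\Psi=P_1/P$ with coprime polynomials in $y,u,z$. Let $d$ be the weight of $Pp-P_1$. Then $Nd/120<\frac17$, so $d\le8$ and $P\in\langle1,y,u\rangle$.

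We first show that $\operatorname{wt}P_1\le\operatorname{wt}P+5$. Suppose not. By (4.4), the top form of $P_1$ is singular at the point $(c,-2c,6c)$. The monomials of weights 6, 7 and 8 are
$$y^3,\,u^2,\,yz;\qquad y^2u,\,uz;\qquad y^4,\,y^2z,\,z^2,\,yu^2 .$$
So the top form is a multiple of $(z-c'y^2)^2$, and $P\in\mathbb C[y]$. Then $y_6$ is cubic in $z$, and has degree at least 6 on $C$. This contradicts (4.7).

Thus 4.5 applies, with $M=5$, $d=\operatorname{wt}P+5$ and $\gamma=d/120$. By (2.2) and (4.6), $8H^3\ge2\gamma'$. It suffices to prove $\gamma'>\frac4{105}$.

We use one more consequence of (4.3). Suppose that $y_k$ has a pole of order $m$ along an affine surface of weight $\varpi$. Then $v\ge Q_k\cdot Q_4^2\ge\frac N{24}(1+\frac{\varpi m}k)$. Hence
$$\varpi m/k<\tfrac57. \tag{4.8}$$

*Case 1. $P=1$.* Here $\Psi=ayu+(\text{terms of lower weight})$, and $ac=12$. So there is one point $o$. Put $g_2=z-\frac a2y^2$ and $g_3=u^2-\frac a3y^3-2yg_2$. Then $\theta$, $\theta^4g_2$ and $\theta^6g_3$ are coordinates at $o$, and they show that the eigenvalues are $1,4,6$. So
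$$\gamma'\ge\frac1{24}-\frac1{27\cdot24}=\frac{13}{324}>\frac4{105}.$$

*Case 2. $P=y-y_0$.* Here $P_1$ is linear in $z$. Let $B=\nu u+\text{const}$ be the coefficient of $z$ at $y=y_0$. The coefficient of $P^{-3}$ in $y_7$ is $P_1(B-u)(B-2u)$. It vanishes by (4.8), so $\nu=1$ or $2$. By (4.5), $i+j=10-2\nu\ge6$.

*Case 3. $P$ involves $u$.* By (4.8), $y_6$ has no double pole along $P=0$. So $P$ divides $(P_1)_z-\partial P$, which has weight at most 4. Thus $\Psi_z=\partial P/P+\text{const}$, and $i+j=7$.

In Cases 2 and 3, evaluate the top form of $Pp-P_1$ at $(c,-2c,6c,-24c)$. The result is $c^2$ times a polynomial in $c$ of degree at most 2. This polynomial is not zero, because $o$ is an isolated zero of $\theta\partial$. So there are at most two points $o$, and they have different odd values $e\ge3$.

From $i,j\ge2/e$ and $i+j\ge6$ we get $e^3ij\ge4e(3e-1)$. Therefore
$$\gamma'\ge\frac7{120}-\frac1{96}-\frac1{280}>\frac4{105}.$$
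This is the last contradiction.

**4.9. Proof of Theorems 1.3 and 1.4.** Section 3 proves Theorem 1.4 when $h^2(\mathcal O_F)=0$. Paragraphs 4.6, 4.7 and 4.8 prove it when $h^2(\mathcal O_F)>0$. The inequality of Theorem 1.3 follows by 2.1, and the next example shows that it is sharp. ∎

**Example 4.10.** Consider
$$X_{36}:\quad x_0^{36}+x_1^{36}+x_1y^7+x_0z^5+u^4+w^3=0\qquad\text{in }\mathbb P(1,1,5,7,9,12).$$
It belongs to the class of quasismooth hypersurfaces studied in [BK]. Its singular points have types $\frac13(1,1,2,1)$, $\frac15(1,2,4,2)$ and $\frac17(1,5,2,5)$. Each is isolated and has two weights adding up to the index, so each is terminal. Since $K_X=\mathcal O(1)$, we have $p_g=2$ and
$$K_X^4=\frac{36}{5\cdot7\cdot9\cdot12}=\frac1{105}.$$

**Remark 4.11.** We do not classify the 4-folds attaining the bound. The proof allows equality in type IV, in type II, and in Section 4 with $v=\frac16$. We do not know whether the last two cases occur.
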